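\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathscr{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\sca}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dri}{\mathring{d}}
\newcommand{\Lf}{\mathring{L}_f}

\title[A short proof of inner Lipschitz approximation]{A short proof of inner Lipschitz approximation in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N. Nguyen, A. Valette and G. Valette proved that a definable inner Lipschitz mapping has definable $\cc^1$ approximations whose derivative exceeds the local inner Lipschitz constant by as little as desired. We give a short proof of this theorem and of the accompanying theorem on partitions of unity. It uses no vector fields, no Lipschitz cells and no induction on the dimension. It applies to every definable set, in any o-minimal structure on the real field.
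\end{abstract}
\maketitle

\section{Introduction}
Convolution does not preserve definability, so smoothing a definable mapping while controlling its derivative requires a geometric construction. For Lipschitz functions, such a construction was given by A. Fischer \cite{fischer}. Recently, N. Nguyen, A. Valette and G. Valette \cite[Theorem 4.3]{nvv} treated the mappings that are Lipschitz for the inner metric of a singular set, with a pointwise bound on the derivative. They stratify the domain of the mapping $f$ and glue the mappings $f\circ\pi_S$, where $\pi_S$ is the closest point retraction onto the stratum $S$. The gluing is done with a partition of unity satisfying $|d_x\varphi_S|\le \mu/d(x,S)$ for an arbitrarily small $\mu$ \cite[Theorem 4.2]{nvv}, which sharpens, for first derivatives, a construction of \cite{kcpv}.

In this note we give simpler proofs of both results (Theorems \ref{A} and \ref{B}). We keep the gluing scheme of \cite{nvv}, and we replace the two difficult parts of the argument.

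The first part is the bound $|f-f\circ\pi_S|\le C\,d(\cdot,S)$ near $S$. In \cite[Lemmas 3.3--3.5]{nvv}, it is obtained by constructing a rugose vector field on a Verdier stratification, integrating it, and comparing its trajectories with definable arcs by means of Lipschitz cells. We observe that it is enough to work at one point at a time. By curve selection, $|f(x)-f(a)|\le C|x-a|$ as soon as $|x-a|$ is less than some radius $r(a)$. This radius is a definable function, so the strata can be chosen to make it continuous, and the bound follows.

The second part is to find thin tubes around the strata whose width is $\cc^1$ with bounded derivative. In \cite{nvv}, these come from the approximation theorem in lower dimension, which is why the two theorems are proved there by a joint induction. We obtain the width by an explicit formula, from a definable function of one variable.

No result of \cite{nvv} is used. In Theorems \ref{A} and \ref{B}, the set need not be locally closed and the structure need not be polynomially bounded. For completeness, we end by deriving the $\cc^\infty$ approximation results (Corollary \ref{cor_inf} and Theorem \ref{C}).

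The symbol $|\cdot|$ stands for the euclidean norm and for the associated operator norm. For $A\subset\R^n$, we put $\pa A:=\overline A\setminus A$ and let $d(x,A)$ be the distance from $x$ to $A$, with $d(x,\emptyset)=+\infty$. Neighborhoods are taken in $\R^n$.

\section{Framework}
This section lists the classical facts on which the proofs rest. They can be found in \cite{coste,dries,dm}.

\subsection{O-minimal structures}
We fix an o-minimal structure on $(\R,+,\cdot)$ and write $\D^+(A)$ for the set of continuous definable functions $A\to(0,+\infty)$. A mapping is $\cc^p$ on $A$ if it is given with a $\cc^p$ extension to a neighborhood of $A$. Its derivative is that of the extension. For a submanifold $S$, the notation $d_xf_{|S}$ refers to the derivative along $T_xS$.

\smallskip
\noindent\emph{Monotonicity.} The domain of a definable function of one variable splits into finitely many points and open intervals, on each of which the function is $\cc^1$ and monotone.

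\smallskip
\noindent\emph{Curve selection.} If $B$ is definable and $a\in\overline B$, there is a continuous definable arc $\gamma:[0,1]\to\R^n$ with $\gamma(0)=a$ and $\gamma((0,1])\subset B$.

\smallskip
\noindent\emph{Cell decomposition.} Given finitely many definable subsets of $\R^n$ and definable mappings on them, there is a cylindrical decomposition of $\R^n$ into finitely many $\cc^2$ cells such that each subset is a union of cells and each mapping is $\cc^2$ on the cells of its domain. A $\cc^2$ cell of dimension $p$ is a submanifold which is definably $\cc^2$ diffeomorphic to $\R^p$.

\smallskip
\noindent\emph{Tubular neighborhoods.} A definable $\cc^p$ submanifold $S$ of $\R^n$, $2\le p\le\infty$, has a definable open neighborhood $W_S$ with a definable $\cc^{p-1}$ retraction $\pi_S:W_S\to S$ such that $|x-\pi_S(x)|=d(x,S)$. For $a\in S$, the derivative $d_a\pi_S$ is the orthogonal projection onto $T_aS$ (see also \cite[Proposition 2.4.1]{gv}).

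\subsection{Stratifications}
By a \emph{stratification} we mean a finite partition into definable $\cc^2$ submanifolds. It is \emph{$(a)$-regular} if $T_aS\subset T$ whenever points $x_i$ of a stratum $Y$ tend to a point $a$ of a stratum $S$ and $T_{x_i}Y$ tends to $T$. Every finite partition of a set into definable subsets is refined by an $(a)$-regular stratification \cite[4.8]{dm}, \cite{loi}.

We will also use the fact that the cells of a cylindrical decomposition can be numbered in such a way that
\begin{equation}\label{eq_order}
C_i\cap\overline{C_j}=\emptyset\qquad\text{for } j<i.
\end{equation}
To see this, record the successive steps in the construction of a cell by a word in $\{0,1\}^n$, with $0$ for a graph and $1$ for a band, and list the cells in the lexicographic order of their words. Suppose that a cell $C$ meets the closure of another cell $C'$, and take the least $p$ for which their projections to $\R^p$ differ. These projections lie over the same cell of $\R^{p-1}$, and the first meets the closure of the second. The first is thus a graph and the second a band, so that $C$ precedes $C'$.

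\section{Inner Lipschitz mappings}
Let $A\subset\R^n$ be definable. The \emph{inner distance} $\dri_A(x,y)$ is the infimum of the lengths of the continuous definable arcs joining $x$ to $y$ in $A$. It is $+\infty$ if there is no such arc.

\begin{dfn}
A mapping $f:A\to\R^k$ is \emph{inner Lipschitz with constant $L\ge0$} if
$$|f(y)-f(z)|\le L\,\dri_A(y,z)$$
for all $y,z\in A$ at finite inner distance. For $x\in A$, we let $\Lf(x)$ be the infimum of the constants $L\ge 0$ for which this holds when $y$ and $z$ are close enough to $x$.
\end{dfn}

In the two lemmas below, $f:A\to\R^k$ is definable and inner Lipschitz with constant $L$.

\begin{lem}\label{lem_point}
For each $a\in A$, we have
\begin{equation}\label{eq_point}
|f(x)-f(a)|\le nL|x-a|
\end{equation}
for all $x\in A$ close enough to $a$. In particular, $f$ is continuous.
\end{lem}
\begin{proof}
Otherwise, curve selection gives a continuous definable arc $\gamma$ in $A$, starting at $a$, such that \eqref{eq_point} fails at $x=\gamma(t)$ for every $t>0$. For small $t$, the components of $\gamma$ are monotone on $[0,t]$. The length of $\gamma_{|[0,t]}$ is then at most $\sum_{i=1}^n|x_i-a_i|\le n|x-a|$. This implies \eqref{eq_point}, a contradiction.
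\end{proof}

The next lemma provides the local approximations. Its last item relies on a known consequence of the $(a)$-regularity of the graph (see \cite{bdls} and \cite[Section 2.2]{nvv}), whose proof we include.

\begin{lem}\label{lem_local}
Let $\ep\in\D^+(A)$ and $\eta>0$. There exist a stratification $\sca$ of $A$ and, for each $S\in\sca$, a definable open neighborhood $U_S$ of $S$ on which $g_S:=f\circ\pi_S$ is $\cc^1$, such that for all $x\in U_S\cap A$:
\begin{enumerate}
\item $|g_S(x)-f(x)|<\ep(x)$,
\item $|g_S(x)-f(x)|\le nL\,d(x,S)$,
\item $|d_xg_S|\le\Lf(x)+\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem_point}, the definable function
$$r(a):=\sup\{t\in[0,1]: \text{\eqref{eq_point} holds for all $x\in A$ with $|x-a|<t$}\}$$
is positive on $A$. Partition $A$ into $\cc^2$ cells on which $f$ and $r$ are $\cc^2$, and refine the corresponding partition of the graph of $f$ to an $(a)$-regular stratification. Above each cell, the graph projects diffeomorphically onto the cell. The strata therefore project onto a stratification $\sca$ of $A$, and $f$ and $r$ are $\cc^2$ on each element of $\sca$.

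For $x\in Y\in\sca$, put $\ell(x):=|d_xf_{|Y}|$. The function $\ell$ is definable, and we claim that
\begin{equation}\label{eq_ell}
\ell\le\Lf\qquad\text{and}\qquad\text{$\ell$ is lower semicontinuous on $A$.}
\end{equation}
If $u\in T_xY$ is a unit vector, the definable arc $t\mapsto\pi_Y(x+tu)$ lies in $A$, has velocity $u$ at $0$, and has length $t+o(t)$ on $[0,t]$. Hence $|d_xf_{|Y}(u)|\le\Lf(x)$, which is the first assertion. For the second, let $x_i\to a\in S\in\sca$ with $\ell(x_i)\to c$. After extracting a subsequence, the $x_i$ lie in one stratum $Y$ and the graphs of the linear mappings $d_{x_i}f_{|Y}$ tend to a space $T\subset\R^n\times\R^k$. Every $(u,v)\in T$ satisfies $|v|\le c|u|$. Since $f(x_i)\to f(a)$, the $(a)$-regularity implies that $T$ contains the graph of $d_af_{|S}$. Thus $\ell(a)\le c$.

Now fix $S\in\sca$, and let $E$ be the definable set of the points $x\in A\cap W_S$ at which one of the inequalities
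$$|g_S(x)-f(x)|<\ep(x),\qquad |x-\pi_S(x)|<r(\pi_S(x)),\qquad |d_xg_S|<\ell(x)+\eta$$
fails. All three hold at each $a\in S$, because $g_S(a)=f(a)$ and $|d_ag_S|=\ell(a)$. On $A\cap W_S$, their left-hand sides are continuous and their right-hand sides are lower semicontinuous. Hence $\overline E$ does not meet $S$, and we take $U_S:=W_S\setminus\overline E$. The first inequality is (1), the second gives (2) by the definition of $r$, and the third gives (3) by \eqref{eq_ell}.
\end{proof}

\section{Approximations and partitions of unity}
We first construct a bump function around a single cell. As in \cite{dl}, it depends on the ratio between the distance to the cell and the width of a tube. As in \cite[Lemma 4.1]{nvv}, a small power makes the derivative small. The width is found by the reduction to one variable that is customary in proofs of \L ojasiewicz inequalities.

\begin{lem}\label{lem_bump}
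Let $S\subset\R^n$ be a $\cc^2$ cell, $U$ a definable neighborhood of $S$, and $\eta>0$. There is a definable function $\psi:\R^n\to[0,1]$, equal to $1$ near $S$, such that for every $x\notin\pa S$:
\begin{enumerate}
\item $\psi$ is $\cc^1$ near $x$, and vanishes near $x$ if $x\notin U$,
\item $d(x,S)\,|d_x\psi|\le\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
We may shrink $U$ to an open subset of $W_S$ on which $|d_x\pi_S|\le2$. Let $Z:=\R^n\setminus U$. Take a definable $\cc^2$ diffeomorphism $\Phi:S\to\R^p$ and put $\tau:=|\Phi|^2$. For $t\ge0$, the set $\{\tau\le t\}$ is compact and nonempty, so that
$$\beta(t):=\min_{\tau(a)\le t}\ \frac{\min(1,d(a,Z))}{1+|d_a\tau|}$$
is a definable function with values in $(0,1]$. Near $+\infty$, it is $\cc^1$ with monotone derivative. As $\beta$ is bounded, $\beta'$ tends to $0$. Choose $t_0>0$ such that $\beta$ is $\cc^1$ and $|\beta'|\le1$ near $[t_0,+\infty)$, and set
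$$\delta(a):=\tfrac12\,\beta(t_0+\tau(a))^2,\qquad a\in S.$$
This function is positive, definable and $\cc^1$. Since $a$ is among the points over which the minimum $\beta(t_0+\tau(a))$ is taken,
\begin{equation}\label{eq_delta}
\delta(a)\le\tfrac12\,d(a,Z)\qquad\text{and}\qquad|d_a\delta|\le\beta(t_0+\tau(a))\,|d_a\tau|\le1.
\end{equation}

Fix a semialgebraic $\cc^1$ function $\theta:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,+\infty)$, and an integer $N\ge3\sup|\theta'|/\eta$. Define $\psi:=0$ on $Z$, and on $U$
$$\psi:=\theta(q^{1/N}),\qquad\text{where}\quad q(x):=\frac{d(x,S)}{\delta(\pi_S(x))}.$$
The function $q$ is continuous on $U$, zero on $S$, and positive and $\cc^1$ on $U\setminus S$. Hence $\psi$ equals $1$ near $S$ and is $\cc^1$ on $U$. If $\psi(x)\ne0$, then $|x-\pi_S(x)|<\frac12d(\pi_S(x),Z)$ by \eqref{eq_delta}, and so $d(x,S)<d(x,Z)$. Therefore $\psi$ vanishes on the open set $\{d(\cdot,Z)<d(\cdot,S)\}$, which contains $Z\setminus\pa S$. This proves (1).

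It remains to check (2) where $0<q(x)<1$, the derivative being zero at the other points. There, by \eqref{eq_delta},
\[
|d_x\psi|\le\frac{\sup|\theta'|}{N}\cdot\frac{|d_xq|}{q(x)}\le\frac\eta3\left(\frac1{d(x,S)}+\frac2{\delta(\pi_S(x))}\right)\le\frac{\eta}{d(x,S)}.\qedhere
\]
\end{proof}

We can now state and prove the two main results.

\begin{thm}\label{A}
Let $\sca$ be a stratification of a definable set $A\subset\R^n$, let $U_S$ be a definable neighborhood of $S$ for each $S\in\sca$, and let $\mu>0$. There are definable functions $\varphi_S:\R^n\to[0,1]$, $S\in\sca$, whose sum is $1$ near $A$, such that for every $x\notin\pa A$:
\begin{enumerate}
\item $\varphi_S$ is $\cc^1$ near $x$, and vanishes near $x$ if $x\notin U_S$,
\item $d(x,S)\,|d_x\varphi_S|\le\mu$.
\end{enumerate}
In particular, the $\varphi_S$ form a definable $\cc^1$ partition of unity on $A$ subordinate to $(U_S)_{S\in\sca}$.
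\end{thm}

\begin{thm}\label{B}
Let $f:A\to\R^k$ be a definable inner Lipschitz mapping on a definable set $A\subset\R^n$. For all $\ep\in\D^+(A)$ and $\mu>0$, there is a definable $\cc^1$ inner Lipschitz mapping $g:A\to\R^k$ such that for all $x\in A$:
\begin{enumerate}[(i)]
\item $|f(x)-g(x)|<\ep(x)$,
\item $|d_xg|\le\Lf(x)+\mu$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{A}]
Partition $A$ into $\cc^2$ cells $C_1,\dots,C_m$, each contained in a stratum, and numbered as in \eqref{eq_order}. If $C_i\subset S\in\sca$, then \eqref{eq_order} shows that
$$V_i:=\{x\in U_S: d(x,C_i)<d(x,C_j)\text{ for all }j<i\}$$
is a neighborhood of $C_i$. Let $\psi_i$ be given by Lemma \ref{lem_bump} for $C_i$, $V_i$ and $\eta:=\mu/m^2$, and put
$$\varphi_i:=\psi_i\prod_{j<i}(1-\psi_j).$$
These functions are nonnegative. Their sum is $1-\prod_{i}(1-\psi_i)$, which is at most $1$ and equals $1$ near $A$.

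Fix $i$ and $x\notin\pa A$. If $x\in C_j$ for some $j<i$, then $\varphi_i$ vanishes near $x$. If not, then by \eqref{eq_order} the point $x$ lies in none of $\pa C_1,\dots,\pa C_i$, so Lemma \ref{lem_bump} applies at $x$ to $\psi_1,\dots,\psi_i$. Thus $\varphi_i$ is $\cc^1$ near $x$. It vanishes near $x$ if $x\notin V_i$, while for $x\in V_i$
$$d(x,C_i)\,|d_x\varphi_i|\le\sum_{j\le i}d(x,C_j)\,|d_x\psi_j|\le\frac\mu m.$$
Since $d(x,S)\le d(x,C_i)$ when $C_i\subset S$, the functions $\varphi_S:=\sum_{C_i\subset S}\varphi_i$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $L$ be an inner Lipschitz constant of $f$. Take $\sca$, $U_S$ and $g_S$ from Lemma \ref{lem_local} with $\eta=\mu/2$, and let $\kappa$ be the number of strata. Choose $\mu'>0$ with $\kappa nL\mu'\le\mu/2$, and let $(\varphi_S)_{S\in\sca}$ be given by Theorem \ref{A} for the $U_S$ and $\mu'$. Set
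$$g:=\sum_{S\in\sca}\varphi_S\,g_S,$$
each term being extended by $0$ outside $U_S$. This mapping is definable and $\cc^1$ near $A$.

Let $x\in A$. In the sums below, $S$ runs over the strata with $x\in U_S$, as the other $\varphi_S$ vanish near $x$. The point $g(x)$ is a convex combination of the $g_S(x)$, so (i) follows from (1) of Lemma \ref{lem_local}. Since $\sum_S d_x\varphi_S=0$, we have
$$d_xg=\sum_S\varphi_S(x)\,d_xg_S+\sum_S\big(g_S(x)-f(x)\big)\,d_x\varphi_S.$$
Items (3) and (2) of the same lemma then give
$$|d_xg|\le\Lf(x)+\frac\mu2+nL\sum_Sd(x,S)\,|d_x\varphi_S|\le\Lf(x)+\mu,$$
which is (ii). In particular $|d_xg|\le L+\mu$ on $A$. Definable arcs being $\cc^1$ outside a finite set, the mean value inequality shows that $g$ is inner Lipschitz with constant $L+\mu$.
\end{proof}

From now on, as in \cite{nvv}, we assume that the structure is polynomially bounded and admits $\cc^\infty$ cell decomposition. By \cite[Theorem 4.8]{vv}, for every definable $\cc^1$ function $h$ on an open set $\Omega$ and every $\ep\in\D^+(\Omega)$, there is then a definable $\cc^\infty$ function $\tilde h$ with $|h-\tilde h|+|dh-d\tilde h|<\ep$ on $\Omega$.

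\begin{cor}\label{cor_inf}
Under this assumption, if $A$ is locally closed, the mapping $g$ in Theorem \ref{B} can be chosen $\cc^\infty$.
\end{cor}
\begin{proof}
Apply Theorem \ref{B} with $\ep/2$ and $\mu/2$. The resulting mapping is $\cc^1$ on a definable open set $\Omega$ in which $A$ is closed. By the definable Tietze theorem \cite[Chapter 8]{dries}, $\ep$ has a continuous definable extension to $\Omega$, which is positive after shrinking $\Omega$. Now apply the result just quoted to each component, with the function $\min(\ep,\mu)/(2k)$.
\end{proof}

\subsection{Approximation of Lipschitz definable mappings}
We finally recover \cite[Theorem 4.6]{nvv}, under the same assumption on the structure. The distinction between close and distant pairs of points is borrowed from the proof given there.

\begin{thm}\label{C}
Let $f:M\to N$ be a definable $L$-Lipschitz mapping between definable $\cc^\infty$ submanifolds of $\R^n$ and $\R^k$. For all $\ep\in\D^+(M)$ and $\mu>0$, there is a definable $\cc^\infty$ mapping $g:M\to N$ which is $(L+\mu)$-Lipschitz and satisfies $|f-g|<\ep$ and $|d_xg|\le\Lf(x)+\mu$ on $M$.
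\end{thm}
\begin{proof}
Fix $\eta\in(0,1)$. Let $V\supset M$ and $V'\supset N$ be the open sets on which $|d\pi_M|<1+\eta$ and $|d\pi_N|<1+\eta$ respectively, and define $\delta\in\D^+(M)$ by
$$\delta(x):=\min\big(\ep(x),\ d(x,\R^n\setminus V),\ d(f(x),\R^k\setminus V')\big).$$
Since $f$ is inner Lipschitz with constant $L$, Corollary \ref{cor_inf} gives a definable $\cc^\infty$ mapping $h$ with $|h-f|<\eta\delta/2$ and $|d_xh|\le\Lf(x)+\eta$ on $M$. Then $h(M)\subset V'$, and $g:=\pi_N\circ h$ satisfies
$$|g-f|\le2|h-f|<\eta\delta\le\ep\qquad\text{and}\qquad|d_xg|\le(1+\eta)(\Lf(x)+\eta).$$
Take $x,y\in M$ with $\delta(y)\le\delta(x)$. If $|x-y|\ge\delta(x)$, the first estimate gives $|g(x)-g(y)|\le(L+2\eta)|x-y|$. Otherwise the segment $[x,y]$ lies in $V$, and $\pi_M$ maps it to an arc in $M$ of length at most $(1+\eta)|x-y|$. The second estimate then gives $|g(x)-g(y)|\le(1+\eta)^2(L+\eta)|x-y|$. It remains to take $\eta$ small.
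\end{proof}

\end{document}
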